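\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\subjclass[2010]{30H25, 42B35, 42C40, 28A80}
\keywords{atomic decomposition, Besov space, good grid, homogeneous space}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}^s_{p,q}}
\newcommand{\cR}{\mathcal{R}^s_{p,q}}
\newcommand{\Bs}{B^s_{p,q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}

\title{The exact overlap of classic Besov spaces and those induced by good grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smania showed that Besov spaces of small smoothness on a compact homogeneous space $I$ are induced by good grids. We find the exact range: a Han--Lu--Yang space $\Bs(I)$ is induced by a good grid if and only if $sp<\theta(I)$, where $\theta(I)$ measures how cheaply the annuli of $I$ can be cut. For instance $\theta=2/3$ on the Sierpi\'nski carpet. In general no single grid serves the whole range. Conversely, the Besov space of a good grid is the Besov space of some homogeneous space if and only if $p=q$ or the levels of the grid contain boundedly many dyadic sizes. This answers a question of Smania on exotic Besov spaces.
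\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Smania \cite{besovish} built Besov spaces on a measure space out of a grid and piecewise constant atoms. In \cite{classic} he compared them with the Besov spaces of homogeneous spaces. He proved that the latter are induced by grids when the smoothness is small, and that some grids of intervals induce spaces other than the usual ones. Here we determine the intersection of the two families. Throughout, $s>0$, $p\in[1,\infty)$ and $q\in[1,\infty]$, and only spaces with the same $s,p,q$ are compared.

\subsection{Good grids and their Besov spaces}
Let $(I,m)$ be a probability space. We write $|Q|=m(Q)$, and $|f|_p$ for the norm of $L^p$. A {\bf good grid} $\cP=(\cP^k)_{k\ge0}$ is a nested sequence of finite partitions of $I$, up to null sets, that generates the $\sigma$-algebra and satisfies $\cP^0=\{I\}$ and
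$$0<\hat\lambda\le |Q|/|P|\le\lambda<1\qquad\text{whenever } \cP^{k+1}\ni Q\subset P\in\cP^k .$$
The elements $Q$ of $\cP^k$ are the {\it cubes} of {\it level} $k(Q)=k$. With the atoms $a_Q=|Q|^{s-1/p}1_Q$, the space $\cB(\cP)$ consists of the sums $f=\sum_k\sum_{Q\in\cP^k}s_Qa_Q$ in $L^p$ whose cost
$$\Big\|\Big(\big(\textstyle\sum_{Q\in\cP^k}|s_Q|^p\big)^{1/p}\Big)_k\Big\|_{\ell^q}$$
is finite. The norm of $f$ is the infimum of these costs. The restriction $s<1/p$ of \cite{classic} will not be needed.

\subsection{Classic Besov spaces}
On a compact homogeneous space with a non-atomic probability measure, some power of the Mac\'ias--Segovia quasi-metric \cite{ms} is equivalent to a metric $d$, and then
$$C^{-1}r^D\le m(B(x,r))\le Cr^D\qquad(x\in I,\ 0<r\le1)$$
for some $D>0$; see \cite[Section 2.2]{classic}. We call any compact metric space with such a probability measure {\it $D$-regular}. Put
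$$\omega_j(f)=\Big(2^{jD}\iint_{d(x,y)<2^{-j}}|f(x)-f(y)|^p\,dm\,dm\Big)^{1/p},$$
and define $\Bs(I)$ by the norm
\begin{equation}\label{classic}
|f|_{\Bs(I)}=|f|_p+\big\|(2^{jDs}\omega_j(f))_{j\ge0}\big\|_{\ell^q}.
\end{equation}
As in \cite{classic}, $s$ is normalised by the measure, so the smoothness relative to $d$ is $Ds$. The spaces of Han, Lu and Yang \cite{hly} used in \cite{classic} are defined for $s<1/D$. In that range they agree with (\ref{classic}), by the difference characterisation of M\"uller and Yang \cite{my} (see also \cite{gkz}). Our proofs use only (\ref{classic}).

\subsection{Comparing the two families}
For $E\subset I$ and $t>0$ let
$$\partial_tE=\{y\in I\colon B(y,t)\text{ meets both $E$ and }I\setminus E\}.$$
A Borel set $E$ {\it surrounds} $B(x,r)$ if $B(x,r)\subset E\subset B(x,2r)$. The {\bf cut exponent} $\theta(I)$ is the supremum of the $\vartheta\geq 0$ for which there is $C$ such that, for all $x\in I$ and $0<t\le r\le1$, some set $E$ surrounding $B(x,r)$ satisfies
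\begin{equation}\label{cut}
|\partial_tE|\le C(t/r)^{D\vartheta}r^D .
\end{equation}
The set $E$ may depend on $t$. A grid is {\it local} if $\diam Q\le C|Q|^{1/D}$ for all cubes, after a null set is removed from $I$.

\begin{theorem}\label{main} Let $I$ be a $D$-regular space.
\begin{itemize}
\item[A.] For every $\vartheta<\theta(I)$ there is a local good grid $\cP$ with $\cB(\cP)=\Bs(I)$ for all $s,p,q$ such that $sp<\vartheta$.
\item[B.] Suppose that $\cB(\cP)=\Bs(I)$ for some good grid $\cP$ and some $s,p,q$. If $s<1/D$, or if $\cP$ is local, then $sp<\theta(I)$.
\end{itemize}
\end{theorem}

\noindent{\it Thus a Han--Lu--Yang space is induced by a good grid, of arbitrary measurable sets, exactly when $sp<\theta(I)$. The endpoint is excluded for every $q$.}

\medskip
For $s\ge1/D$, where the Han--Lu--Yang spaces are not defined, we prove the necessity only for local grids. The dependence of the grid on $\vartheta$ in part A cannot be removed.

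\begin{theorem}\label{single} There is a $D$-regular set $I\subset\mathbb R^3$ with $\theta(I)=1$ and the following property. For every good grid $\cP$ on $I$ there is $\vartheta<1$ such that $\cB(\cP)\ne\Bs(I)$ whenever $s<1/D$ and $sp>\vartheta$.
\end{theorem}

For the opposite comparison, let $(I,m)$ be a probability space. A subspace of $L^p(I)$ is {\bf classic} if it is the pull-back of $\Bs(I')$, for some regular space $I'$ of any dimension, under a measure preserving map $I\to I'$ that identifies the $L^p$ spaces. A good grid is {\bf balanced} if
$$\sup_k\#\{\lfloor\log_2|Q|\rfloor\colon Q\in\cP^k\}<\infty .$$

\begin{theorem}\label{exotic} For a good grid $\cP$ the following are equivalent.
\begin{itemize}
\item[A.] The space $\cB(\cP)$ is classic.
\item[B.] The space $\cB(\cP)$ is contained in a classic space.
\item[C.] Either $p=q$ or $\cP$ is balanced.
\end{itemize}
\end{theorem}

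In \cite[Remark 7.3]{classic} it is asked whether the exotic spaces found there become classic for some other metric on $[0,1]$. They do not (Corollary \ref{answer}).

\subsection{Earlier work}
The closest result is \cite[Proposition 2.5]{classic}. It gives the equality of Theorem \ref{main} for $s<1/D$ and $sp<\eta$, where $\eta>0$ is the unspecified boundary exponent of the cubes of Christ \cite{christ}. The random cubes of Hyt\"onen and Tapiola \cite{ht} reach every boundary exponent below one with respect to $d$, which corresponds to $sp<1/D$. That is also the known range for the Euclidean cube; see DeVore and Popov \cite{dp}. Jonsson \cite{jonsson} treated certain totally disconnected fractals. We always have $\theta\ge1/D$, and the inequality is strict on the Sierpi\'nski carpet and gasket. On the carpet, $D\theta$ is the number that Alonso-Ruiz et al.\ \cite{abcrst} obtained as a lower bound for the critical $L^1$ Besov exponent. We know of no earlier necessary condition that applies to arbitrary grids on a general regular space.

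Several tools are borrowed. Section \ref{levels} uses the recalibration of Gu and Taibleson \cite{gt} and, apart from Lemma \ref{balanced}, reworks arguments of \cite{besovish,classic}. Section \ref{construction} follows the scheme of \cite{christ,ht}, with nearly optimal cuts in place of balls. Lemma \ref{glue} is modelled on the submultiplicativity of the combinatorial modulus \cite{bk,cp}.

\section{Levels and scales}\label{levels}

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Let $D$ be the dimension of $I$ when $I$ is regular, and any positive number otherwise. Put $\sigma=Ds$.

The {\it scale} of a cube $Q$ is the integer $n=n(Q)$ with $2^{-(n+1)D}<|Q|\le2^{-nD}$. So a grid is balanced when its levels contain boundedly many scales. If one of the cubes $P,Q$ contains the other, then
\begin{equation}\label{nested}
1+|n(P)-n(Q)|\sim1+|k(P)-k(Q)| .
\end{equation}
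In particular the cubes of one scale have bounded overlap.

Let $\cG^n$ be the partition into maximal cubes with $|Q|\le2^{-nD}$. Its cubes have measure $\sim2^{-nD}$. Let $E_k$ and $\EE_n$ be the conditional expectations on $\cP^k$ and $\cG^n$. The {\it recalibrated space} $\cR(\cP)$ has the norm
$$|f|_p+\big\|(2^{n\sigma}|f-\EE_nf|_p)_{n\geq 0}\big\|_{\ell^q}.$$
For $Q\in\cP^k$ put $\Delta_Qf=1_Q(E_{k+1}f-E_kf)$ and $c_Q=|Q|^{-s}|\Delta_Qf|_p$.

\begin{lemma}\label{norms} We have
\begin{align*}
|f|_{\cB(\cP)}&\sim|f|_p+\Big\|\Big(\big(\textstyle\sum_{k(Q)=k}c_Q^p\big)^{1/p}\Big)_k\Big\|_{\ell^q},\\
|f|_{\cR(\cP)}&\sim|f|_p+\Big\|\Big(\big(\textstyle\sum_{n(Q)=n}c_Q^p\big)^{1/p}\Big)_n\Big\|_{\ell^q}.
\end{align*}
\end{lemma}
\begin{proof}
We have $f=\int f\,dm+\sum_k\sum_{Q\in\cP^k}\Delta_Qf$. Each $\Delta_Qf$ is a sum $\sum s_Pa_P$ over the children of $Q$, with $\sum|s_P|^p\lesssim c_Q^p$. This bounds $|f|_{\cB(\cP)}$ from above.

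Conversely let $f=\sum_lg_l$ with $g_l=\sum_{P\in\cP^l}s_Pa_P$, and put $S_l=(\sum_{P\in\cP^l}|s_P|^p)^{1/p}$. Then $|g_l|_p\le\lambda^{ls}S_l$. For $Q\in\cP^k$ we have $\Delta_Qg_l=0$ if $l\le k$, and $|\Delta_Qg_l|_p\le2|1_Qg_l|_p$ otherwise. Hence
$$\Big(\sum_{Q\in\cP^k}c_Q^p\Big)^{1/p}\le2\sum_{l>k}\lambda^{(l-k)s}S_l,$$
and Young's inequality completes the first equivalence.

For the second, put $d_n=\EE_{n+1}f-\EE_nf=\sum_{n(Q)=n}\Delta_Qf$. If $n(Q)=n$ then $|\Delta_Qf|_p=|\Delta_Qd_n|_p\le2|1_Qd_n|_p$. So bounded overlap gives $2^{n\sigma p}|d_n|_p^p\sim\sum_{n(Q)=n}c_Q^p$. Since $f-\EE_nf=\sum_{i\ge n}d_i$, Young's inequality applies again.
\end{proof}

By Fatou's lemma all our spaces are Banach spaces, continuously included in $L^p$. Any inclusion between two of them is therefore bounded.

\begin{lemma}\label{balanced} A good grid is balanced if and only if $\sup_n\#\{k(Q)\colon n(Q)=n\}$ is finite. If $p=q$, or if $\cP$ is balanced, then $\cB(\cP)=\cR(\cP)$.
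\end{lemma}
\begin{proof}
Fix a large integer $K$, and let $S_0$ be a finite set of at least $2K^N$ integers. Divide its convex hull into $K$ equal intervals, keep the most populated one, and repeat. We get sets $S_0\supset\dots\supset S_N$ with $\diam S_{i+1}\le\diam S_i/K$ and $\#S_N\ge2$. Pick $t\in S_N$, and let $t_i$ be a point of $S_i$ farthest from $t$. The numbers $\delta_i=|t_i-t|$ satisfy $\delta_i\ge1$ and $\delta_i\ge(K/2)\delta_{i+1}$.

Suppose that $S_0$ consists of levels at which one scale $n$ occurs. Take $Q_i$ of scale $n$ and level $t_i$, and an ancestor or descendant $Q_i'$ of level $t$. By (\ref{nested}), $1+|n(Q_i')-n|\sim\delta_i$. For $K$ large, depending only on the grid, the level $t$ thus contains $N+1$ scales.

Suppose instead that $S_0$ consists of scales occurring at one level $k$. Take $Q_i$ of level $k$ and scale $t_i$, and an ancestor or descendant $Q_i'\in\cG^t$. Now $1+|k(Q_i')-k|\sim\delta_i$, so the $Q_i'$ have distinct levels. Their scales are $t+O(1)$, so one scale occurs at $\gtrsim N$ levels. This proves the first assertion.

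If $p=q$, the two expressions in Lemma \ref{norms} are equal. If $\cP$ is balanced, both mixed norms are equivalent to the $\ell^q$ norm, over the pairs $(k,n)$, of $(\sum_{k(Q)=k,\,n(Q)=n}c_Q^p)^{1/p}$.
\end{proof}

\begin{proposition}\label{compare} Let $\cP$ be a local good grid on a $D$-regular space. Suppose that, after removing a null set from $I$,
\begin{equation}\label{thin}
m\{x\in Q\colon d(x,I\setminus Q)<t\}\lesssim(t/|Q|^{1/D})^\eta|Q|
\end{equation}
for all cubes $Q$ and all $t>0$. If $\sigma p<\eta$ then $\cR(\cP)=\Bs(I)$.
\end{proposition}
\begin{proof}
There is an integer $c\geq 0$ such that the cubes of $\cG^n$ have diameter less than $2^{c-n}$. By Jensen's inequality $|f-\EE_nf|_p\lesssim\omega_{n-c}(f)$ for $n\ge c$, so $\Bs(I)\subset\cR(\cP)$.

Always $\omega_j(g)\lesssim|g|_p$. If $g=\EE_ng$, only pairs of points in different cubes of $\cG^n$ contribute to $\omega_j(g)$, so (\ref{thin}) gives $\omega_j(g)^p\lesssim2^{(n-j)\eta}|g|_p^p$. With $d_n$ as above,
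$$2^{j\sigma}\omega_j(f)\lesssim\sum_n\min\{2^{(j-n)\sigma},2^{(n-j)(\eta/p-\sigma)}\}\,2^{n\sigma}|d_n|_p .$$
Young's inequality gives the other inclusion.
\end{proof}

\vspace{6mm}
\centerline{\bf I. HOW FAR THE CLASSICS GO.}

\section{The cut exponent}

Multiplying $d$ by a constant changes neither $\Bs(I)$ nor $\theta(I)$. A ball can be covered by boundedly many much smaller balls, and $\partial_t(E\cup E')\subset\partial_tE\cup\partial_tE'$. So in the definition of $\theta$ we may restrict $r$ and $t$ to powers of two, and we may replace $B(x,2r)$ by $B(x,Cr)$ for any fixed $C>2$.

\begin{proposition}\label{examples} Let $I$ be $D$-regular.
\begin{itemize}
\item[A.] We have $\theta(I)\ge1/D$.
\item[B.] Fix $B(x,r)$ with $r\le 1$. Suppose that for arbitrarily small $t$ there are $\gtrsim t^{-\kappa}$ connected sets, at mutual distance at least $t$, each meeting both $B(x,r)$ and $I\setminus B(x,2r)$. Then $\theta(I)\le1-\kappa/D$.
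\item[C.] The cut exponent is $1/D$ for $[0,1]^D$, $2/3$ for the Sierpi\'nski carpet, and $1$ for the Sierpi\'nski gasket.
\end{itemize}
\end{proposition}
\begin{proof}
A. The set $\partial_tB(x,\tau)$ lies in $\{y\colon|d(x,y)-\tau|<t\}$. The mean measure of the latter set over $\tau\in[r,2r]$ is $\lesssim(t/r)r^D$.

B. If $E$ surrounds $B(x,r)$, each connected set contains a point $y$ of the topological boundary of $E$, and $B(y,t/2)\subset\partial_tE$. Thus $|\partial_tE|\gtrsim t^{D-\kappa}$.

C. For the cube use A, and B with parallel segments. The carpet has $D=\log8/\log3$ and contains the product of $[0,1]$ with the ternary Cantor set. So B, with $\kappa=\log2/\log3$, gives $\theta\le2/3$. Conversely, surround $B(x,r)$ by a rectangle whose sides lie on midlines of triadic squares of side $3^{-k}\sim r$. The points of the carpet within $3^{-k-n}/2$ of these sides are covered by $O(2^n)$ triadic squares of side $3^{-k-n}$. Their measure is $\lesssim4^{-n}r^D$, so $\theta\ge2/3$.

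On the gasket let $E$ be a union of boundedly many cells of size $\sim r$. Then $\partial_tE$ lies within $O(t)$ of boundedly many vertices, so $\theta\ge1$. Part B with $\kappa=0$ gives equality.
\end{proof}

\section{Good grids below the threshold}\label{construction}

\begin{proof}[Proof of Theorem \ref{main}.A]
We may assume that $\vartheta>0$ and $\diam I<1$. Put $\eta=D\vartheta$ and fix $\eta<\eta'<D\theta(I)$. Let $\delta\in(0,1/24)$ be small. In Steps I and II the constants do not depend on $\delta$.

\medskip\noindent{\it Step I. One scale.} Let $Z_k$ be a maximal $\delta^k$-separated set. For $z\in Z_k$ choose $U_z$ surrounding $B(z,\delta^k)$ and $V_z$ surrounding $B(z,\delta^k/4)$, with
$$|\partial_{5\delta^{k+1}}U_z|+|\partial_{5\delta^{k+1}}V_z|\lesssim\delta^{\eta'}\delta^{kD}.$$
The $V_z$ are disjoint and the $U_z$ cover $I$. Order $Z_k$ and define $\psi_k\colon I\to Z_k$ as follows. If $y\in V_z$ then $\psi_k(y)=z$. If $y$ lies in no $V_z$, then $\psi_k(y)$ is the first $z$ with $y\in U_z$. Thus $d(y,\psi_k(y))<2\delta^k$.

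Let $\Gamma_k$ be the set of $y$ such that $\psi_k$ is not constant on $B(y,4\delta^{k+1})$. It lies in the union of the sets $\partial_{4\delta^{k+1}}U_z$ and $\partial_{4\delta^{k+1}}V_z$, and only boundedly many of these meet a given ball of radius $\delta^k$. Comparing measures, a $\delta^{k+1}$-separated subset of $\Gamma_k$ in such a ball has at most $C\delta^{\eta'-D}$ points. This is at most $\delta^{\eta-D}$ when $\delta$ is small. By iteration, $B(y,\delta^k)\cap\Gamma_k\cap\dots\cap\Gamma_l$ is covered by at most $\delta^{(\eta-D)(l-k+1)}$ balls of radius $\delta^{l+1}$. Hence
\begin{equation}\label{gamma}
|B(y,\delta^k)\cap\Gamma_k\cap\dots\cap\Gamma_l|\lesssim\delta^{\eta(l-k+1)}\delta^{kD}.
\end{equation}
In particular $N=\bigcup_k\bigcap_{i\ge k}\Gamma_i$ is null.

\medskip\noindent{\it Step II. The cubes.} Put $\pi_{k,l}=\psi_k\circ\dots\circ\psi_l$, and let $\pi_{k,k-1}$ be the identity. These maps move points by less than $3\delta^k$. If $d(y,y')<\delta^{i+1}$ and $l\ge i$, then $\pi_{i+1,l}(y')\in B(y,4\delta^{i+1})$. Therefore
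\begin{equation}\label{stable}
y\notin\Gamma_i,\quad d(y,y')<\delta^{i+1}\quad\Longrightarrow\quad\pi_{k,l}(y')=\pi_{k,i}(y)\quad\text{for }k\le i\le l.
\end{equation}
So for $y\notin N$ the sequence $(\pi_{k,l}(y))_l$ is eventually constant. Call its limit $\pi_k(y)$. Then $\pi_k=\psi_k\circ\pi_{k+1}$, so the fibres $Q=\pi_k^{-1}(z)$, $z\in Z_k$, form nested partitions $\cP^k$ of $I\setminus N$. Since $\delta/8+3\delta^2\leq\delta/4$ and $\psi_k=z$ on $B(z,\delta^k/4)$, we have
$$B(z,\delta^k/8)\setminus N\subset Q\subset B(z,3\delta^k).$$
Hence $|Q|\sim\delta^{kD}$, and for small $\delta$ we have a local, balanced good grid.

\medskip\noindent{\it Step III. The boundaries.} Fix such a $\delta$. Let $l\ge k$, and let $y\in Q\in\cP^k$ be at distance less than $\delta^{l+1}$ from another cube of $\cP^k$. By (\ref{stable}), $y\in\Gamma_k\cap\dots\cap\Gamma_l$. Thus (\ref{gamma}) implies (\ref{thin}). Lemma \ref{balanced} and Proposition \ref{compare} finish the proof.
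\end{proof}

\section{The threshold cannot be reached}\label{necessity}

Let $A_lh(y)$ be the mean of $h$ on $B(y,2^{-l})$, and put
$$o_l(h)(y)=2^{2lD}\iint_{B(y,2^{1-l})^2}|h(z)-h(z')|^p\,dm\,dm .$$
Then $|A_lh-A_{l-1}h|^p\lesssim o_l(h)$. By bounded overlap, every $2^{-l}$-separated set $W$ satisfies
\begin{equation}\label{count}
\sum_{w\in W}o_l(h)(w)\lesssim2^{lD}\omega_{l-2}(h)^p\qquad(l\ge2).
\end{equation}
Put $\alpha=D-\sigma p$. For $0\le k\le j$ define
$$M_x(k,j)=2^{k\alpha+j\sigma p}\inf\{|\partial_{2^{-j}}E|\colon E\text{ surrounds }B(x,2^{-k})\},$$
and $M(k,j)=\sup_xM_x(k,j)$. Trivially
\begin{equation}\label{trivial}
M(k,j)\lesssim2^{(j-k)\sigma p}.
\end{equation}
Our goal is to find $L$ such that
\begin{equation}\label{halving}
M(k,j)\le\tfrac12\max_{k<l\le k+L}M(l,j)\qquad\text{whenever }j\ge k+L.
\end{equation}
Indeed, (\ref{trivial}) and (\ref{halving}) give $M(k,j)\lesssim2^{-(j-k)/L}$ by induction on $j-k$. Then $D\theta(I)\ge\sigma p+1/L$, and so $sp<\theta(I)$.

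\begin{lemma}\label{glue} The following holds.
\begin{itemize}
\item[A.] Let $E_*\supset B(x,2^{-k})$ be a Borel set. Suppose that $\partial_{2^{-j}}E_*$ is covered by finitely many balls $B(w_e,2^{-l_e})$ with $l_e\le j$, and that $E_*$ and all the balls $B(w_e,2^{1-l_e})$ lie in $B(x,2^{1-k})$. Then
$$M_x(k,j)\le\sum_e2^{(k-l_e)\alpha}M(l_e,j).$$
\item[B.] If $k+5\le l\le j$ then $M(k,j)\lesssim M(k+3,l-1)M(l,j)$.
\end{itemize}
\end{lemma}
\begin{proof}
A. Let $U_e$ surround $B(w_e,2^{-l_e})$. Then $E=E_*\cup\bigcup_eU_e$ surrounds $B(x,2^{-k})$. Let $y\in\partial_{2^{-j}}E$. If $B(y,2^{-j})$ met no $U_e$, then $y\in\partial_{2^{-j}}E_*\subset\bigcup_eU_e$, which is absurd. So $y\in\partial_{2^{-j}}U_e$ for some $e$. Now take infima over the $U_e$.

B. Cover $B(x,2^{-k})$ by boundedly many balls of radius $2^{-k-3}$ centred in it. Let $E_*$ be a union of sets that surround these balls and nearly minimise the measure of $\partial_{2^{1-l}}$. Then $E_*\subset B(x,\frac54 2^{-k})$. Comparing measures, a maximal $2^{-l}$-separated subset of $\partial_{2^{-l}}E_*$ has $\lesssim2^{(l-k)\alpha}M(k+3,l-1)$ points, up to an arbitrarily small error. Apply A.
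\end{proof}

From now on we assume the hypotheses of Theorem \ref{main}.B. By Theorem \ref{exotic}, whose proof relies only on Section \ref{levels}, and by Lemma \ref{balanced}, we have $\cR(\cP)=\Bs(I)$. Write $\|\cdot\|$ for the norm of $\Bs(I)$. The definition of $\cR(\cP)$ gives
\begin{equation}\label{jb}
\|\EE_nf\|\lesssim\|f\|,\qquad|f-\EE_nf|_p\lesssim2^{-n\sigma}\|f\|,\qquad\|\EE_nf\|\lesssim2^{n\sigma}|f|_p .
\end{equation}

The cubes may be scattered over $I$, so a union of cubes separates an annulus only up to a set of small measure. The next lemma repairs this defect along well chosen spheres.

\begin{lemma}\label{key} There is $C_0$ with the following property. For every integer $u\ge5$ there is an integer $v\geq 0$ such that, for all $x$ and $k$, some union $F$ of cubes of $\cG^{k+v}$ satisfies $|F|\le C_02^{-kD}$ and, whenever $k+u<i\le j$,
\begin{equation}\label{keyeq}
\begin{split}
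M_x(k,j)\le{}&C_0\,2^{k\alpha+i\sigma p}\,\omega_{i-2}(1_F)^p\,M(i,j)\\
&+C_0\sum_{l=k+u+1}^i2^{-(l-k)/2}M(l,j).
\end{split}
\end{equation}
\end{lemma}
\begin{proof} Put $r=2^{-k}$. The implicit constants do not depend on $u$ or $v$.

\medskip\noindent{\it Step I. A cutoff.} There is $\phi\colon I\to[0,1]$, equal to $1$ on $B(x,1.3r)$ and to $0$ outside $B(x,1.6r)$, with $\|\phi\|^p\lesssim2^{-k\alpha}$. If $\sigma<1$, take $\phi$ with Lipschitz constant $\lesssim2^k$ and use $\omega_j(\phi)\lesssim\min\{1,2^{k-j}\}2^{-kD/p}$. If $\cP$ is local, take the indicator of the union of the cubes of $\cG^{k+c}$ that meet $B(x,1.3r)$, with $c$ a large constant, and use (\ref{jb}).

Put $g=\EE_{k+v}\phi$, $F=\{g>1/2\}$ and $h=|\phi-g|$. Then $|F|\le2\int\phi\,dm\lesssim2^{-kD}$, and (\ref{jb}) gives
\begin{equation}\label{h}
\|h\|^p\lesssim2^{-k\alpha},\qquad|h|_p\lesssim2^{-v\sigma-kD/p}.
\end{equation}
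By H\"older's inequality $A_{k+u}h\lesssim2^{uD/p-v\sigma}$. Choose $v$ so large that $A_{k+u}h\le1/8$ everywhere.

\medskip\noindent{\it Step II. A first cut.} Let $G=\{A_i1_F>1/2\}$. For $\tau_1\in[r,1.1r]$ and $\tau_2\in[1.7r,1.8r]$ put
$$E_*=B(x,\tau_1)\cup\big(G\cap B(x,\tau_2)\big).$$
Let $y\in\partial_{2^{-i}}E_*$, a set that contains $\partial_{2^{-j}}E_*$. Write $B=B(y,2^{-i})$ and recall that $2^{-i}\le r/64$. There are three cases.
\begin{itemize}
\item[i.] $B$ meets $G$ and its complement. Then both $F$ and $I\setminus F$ have measure $\gtrsim2^{-iD}$ in $B(y,2^{1-i})$, so $o_i(1_F)(y)\gtrsim1$.
\item[ii.] $B\cap G=\emptyset$. Then $|d(x,y)-\tau_1|<2^{-i}$, so $\phi=1$ on $B$. At least half of $B$ lies outside $F$, and $h\ge1/2$ there. So $A_ih(y)\ge1/4$.
\item[iii.] $B\subset G$. Then $|d(x,y)-\tau_2|<2^{-i}$, so $\phi=0$ on $B$. At least half of $B$ lies in $F$, and $h\geq 1/2$ there. Again $A_ih(y)\ge1/4$.
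\end{itemize}
By (\ref{count}), the points of type i are covered by $\lesssim2^{iD}\omega_{i-2}(1_F)^p$ balls of radius $2^{-i}$ centred at such points. In Lemma \ref{glue}.A these balls produce the first term of (\ref{keyeq}).

\medskip\noindent{\it Step III. The choice of spheres.} In cases ii and iii we have
$$\sum_{l=k+u+1}^i|A_lh(y)-A_{l-1}h(y)|\ge1/8.$$
Compare this sum with the convergent series $\sum_{l>k}2^{-(l-k)/(2p)}$. For some $l\in(k+u,i]$ the point $y$ must belong to
$$Y_l=\{z\in I\colon o_l(h)(z)\ge c_02^{-(l-k)/2}\},$$
where $c_0>0$ is a small constant. Let $W_l$ be a maximal $2^{-l}$-separated subset of $Y_l$. It does not depend on $\tau_1,\tau_2$. By (\ref{count}) and (\ref{h}),
$$\#W_l\lesssim2^{(l-k)/2}2^{lD}2^{-l\sigma p}2^{-k\alpha}=2^{(l-k)(\alpha+1/2)}.$$
Let $W_l'$ consist of the $w\in W_l$ for which $d(x,w)$ is within $2^{1-l}$ of $\tau_1$ or $\tau_2$. The balls $B(w,2^{-l})$ with $w\in W_l'$ and $k+u<l\le i$ cover the points of types ii and iii.

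If $\tau_1,\tau_2$ are uniformly distributed in their intervals, a given $w\in W_l$ belongs to $W'_l$ with probability $\lesssim2^{k-l}$. So for some $\tau_1,\tau_2$,
$$\sum_{l=k+u+1}^i\#W_l'\;2^{(k-l)\alpha}M(l,j)\lesssim\sum_{l=k+u+1}^i2^{-(l-k)/2}M(l,j).$$
The doubles of all the balls we have used lie in $B(x,1.8r+r/16)$. Lemma \ref{glue}.A now gives (\ref{keyeq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.B]
Fix $u\ge5$ with $C_0\sum_{l>u}2^{-l/2}\le1/4$, and the corresponding $v$. Constants may now depend on $u$ and $v$. We prove (\ref{halving}).

\medskip\noindent{\it Case I: $q<\infty$.} By (\ref{jb}), $\|1_F\|^p\lesssim2^{-k\alpha}$. So for every $J\ge1$ some $i\in(k+u,k+u+J]$ satisfies
$$2^{k\alpha+i\sigma p}\omega_{i-2}(1_F)^p\lesssim J^{-p/q}.$$
For large $J$ the coefficient of $M(i,j)$ in the first term of (\ref{keyeq}) is at most $1/4$. This gives (\ref{halving}) with $L=u+J$.

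\medskip\noindent{\it Case II: $q=\infty$.} Put $\varrho=\max\{2,p\}$ and
$$\beta_{n,i}=\sup\{2^{(i-n)\sigma}\omega_i(g)\colon g=\EE_ng,\ |g|_p\le1\}.$$
We claim that
\begin{equation}\label{cotype}
\sup_i\sum_n\beta_{n,i}^\varrho<\infty .
\end{equation}
Take $g_n=\EE_ng_n$ with $|g_n|_p\le1$. Every finite sum $f=\sum_n\pm2^{-n\sigma}g_n$ has $|f|_p\lesssim1$ and $|f-\EE_lf|_p\lesssim2^{-l\sigma}$. Since $q=\infty$, we get $\|f\|\lesssim1$, and so $2^{i\sigma}\omega_i(f)\lesssim1$. Now $\omega_i(f)$ is the norm of a linear image of $f$ in an $L^p$ space. Such spaces have cotype $\varrho$, that is, $(\sum|h_n|_p^\varrho)^{1/\varrho}\lesssim\max_\pm|\sum\pm h_n|_p$. This proves (\ref{cotype}).

Take $i=j$ in (\ref{keyeq}). We have $M(j,j)\lesssim1$ and $|1_F|_p^p\lesssim2^{-kD}$. So for $k<j-u$,
$$M(k,j)\le C\beta_{k+v,j-2}^p+C_0\sum_{l=k+u+1}^j2^{-(l-k)/2}M(l,j).$$
For $j-u\le k\le j$ we have $M(k,j)\lesssim1$ by (\ref{trivial}). Take $\ell^\varrho$ norms in $k\in[0,j]$. By Young's inequality and the choice of $u$, the last sum can be absorbed on the left. With (\ref{cotype}) we obtain
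$$\sup_j\sum_{k=0}^jM(k,j)^\varrho<\infty .$$
In particular $M$ is bounded, so Lemma \ref{glue}.B gives $M(k,j)\lesssim M(l,j)$ for $k+5\le l\le j$. Summing $\varrho$-th powers over $l$, we find $M(k,j)\lesssim(j-k)^{-1/\varrho}$ for $j\ge k+5$. For large $L$, Lemma \ref{glue}.B with $l=k+L$ then yields $M(k,j)\le\frac12M(k+L,j)$, and (\ref{halving}) follows.
\end{proof}

\section{A space with no optimal grid}

We prove Theorem \ref{single}. The space is built from three parallel wires, two of which have gaps at different places. A cut through both gaps is cheap at fine resolution and expensive at an intermediate one. A cut through only one gap must cross two wires.

\subsection{The space}
Let $b_1,b_2,\dots$ be powers of two, all at least $32$, such that each such power occurs in arbitrarily long runs. Put $\ell_0=1$ and $\ell_k=(b_1\cdots b_k)^{-1}$. For a word $c\in\{0,1,2\}^k$ put
$$y_c=\sum_{i\le k}2c_i\ell_i,\qquad S_c=\mathbb R\times[y_c,y_c+\ell_k].$$
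Strips $S_c$ of the same order $k$ are at distance at least $\ell_k$. The {\it gaps} of $c$ are the open intervals $(n+c_i/4)\ell_{i-1}+(0,\ell_i)$, where $n\in\mathbb Z$, $i\le k$ and $c_i\ne0$. Define the compact set
$$Z=\bigcap_k\bigcup_{c\in\{0,1,2\}^k}\{(x,y)\in S_c\colon x\in[0,1]\text{ lies in no gap of }c\}.$$
If $x\in[0,1]$ lies in no gap of $c$, then $(x,y_c)\in Z$. We regard $Z$ as a subset of $\mathbb R^2\times\{0\}$.

Let $K\subset[0,1]^3$ be the product of three copies of the central Cantor set of ratio $3/8$. Its dimension $D$ lies in $(2,3)$. For each closed dyadic square $R\subset[0,1]^2$ that meets $Z$, with side $\ell(R)$, let $K_R$ be the copy of $K$ of side $\ell(R)/2$ centred in $R\times[\ell(R),2\ell(R)]$. Put $I=Z\cup\bigcup_RK_R$. This set is compact, and $K_R$ is at distance at least $\ell(R)/4$ from the rest of $I$.

With the normalised Hausdorff measure, $I$ is $D$-regular. Indeed, a ball of radius $r$ meets $\lesssim(r/\ell)^2$ pieces with $\ell(R)=\ell\le8r$, and at most one larger piece. Since $D>2$, this gives the upper bound. For the lower bound, either the centre lies in a piece with $\ell(R)\gtrsim r$, or the ball contains a piece with $\ell(R)\sim r$.

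\begin{lemma} We have $\theta(I)=1$.
\end{lemma}
\begin{proof}
Since $I$ contains a segment, $\theta\le1$ by Proposition \ref{examples}.B. For the converse we find cuts with $|\partial_tE|\lesssim t^D$.

\medskip\noindent{\it Claim.} Let $c$ have order $k$, let $J=[n\ell_k,(n+1)\ell_k]$ and let $t\le\ell_k$. Then $Z\cap S_c$ splits into two Borel parts, one containing all points to the left of $J$ and the other all points to its right, so that all pairs from different parts at distance less than $t$ lie in one ball of radius $10t$.

\medskip
If $t>\ell_{k+1}$, use a vertical line, since $Z\cap S_c$ has height at most $5\ell_{k+1}$. Otherwise the three substrips are at distance at least $t$. Split $S_{c1}$ and $S_{c2}$ at their gaps of length $\ell_{k+1}$ in $J$, which creates no close pair. Treat $S_{c0}$ recursively, over a subinterval of $J$. This proves the Claim.

Let $w\in Z$ and $t\le r<1$. Choose $k$ with $\ell_k\le r<\ell_{k-1}$, and let $S_c$ be the strip of order $k-1$ containing $w$. Cut $Z\cap S_c$ on each side of $B(w,r)$, by a vertical line if $t>\ell_k$, and by the Claim in each substrip otherwise. We get $E'\subset Z$ with $Z\cap B(w,r)\subset E'\subset B(w,6r)$. The pairs at distance less than $t$ that $E'$ separates lie in six balls of radius $10t$.

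Pick $z_R\in R\cap Z$ for each $R$. Let $E$ be the union of $E'$ and of the pieces $K_R$ with $z_R\in E'$ and $\ell(R)\le r$. Then $B(w,r/4)\subset E\subset B(w,12r)$. Suppose that $E$ separates two points at distance less than $t/100$. A piece containing one of them does not contain the other, so it has $\ell(R)<t/25$. Replacing such a point by $z_R$, we obtain a pair at distance less than $t$ that is separated by $E'$. Hence $|\partial_{t/200}E|\lesssim t^D$.

Finally let $w\in K_R$. If $r\ge\ell(R)/100$, then $B(w,r)$ lies in a ball of comparable radius centred in $Z$. Otherwise it lies in a union of cylinders of $K_R$ of diameter $\lesssim r$, whose distance from its complement is $\gtrsim r$.
\end{proof}

\subsection{Proof of Theorem \ref{single}}
Suppose that the conclusion fails for a grid $\cP$. By Theorem \ref{main}.B, we have $\cB(\cP)=\Bs(I)$ for a sequence of parameters with $\sigma<1$ and $\alpha=D-\sigma p\to0^+$. We use $A_l$ and $o_l$ from Section \ref{necessity}.

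\medskip\noindent{\it Step I. A cube that cuts the bottom line.} Fix parameters in the sequence with $\alpha<1$, and write $\|\cdot\|$ for the norm. Let $\Lambda=[0,1]\times\{0\}\subset Z$, with its length measure. Averaging (\ref{count}) over translates of an arithmetic progression gives
$$\int_\Lambda o_l(f)\lesssim2^{-l(1-\alpha)}\|f\|^p.$$
So $A_lf$ converges, almost everywhere on $\Lambda$ and in $L^p(\Lambda)$, to a function $Tf$. For every $l\geq 2$,
$$|Tf|_{L^p(\Lambda)}\lesssim2^{lD/p}|f|_p+2^{-l(1-\alpha)/p}\|f\|.$$
Let $f$ be the first coordinate, which is Lipschitz and so belongs to $\Bs(I)$. The functions $E_kf$ tend to $f$ in $L^p$, and they are bounded in $\cB(\cP)$ by Lemma \ref{norms}. Hence $TE_kf\to Tf=f$. It follows that $T1_Q$ is not almost everywhere constant for some cube $Q$, which we now fix.

Since $A_l1_Q\,(1-A_l1_Q)\lesssim o_l(1_Q)\to0$ almost everywhere on $\Lambda$, the function $T1_Q$ takes the values $0$ and $1$. So, if $u_l$ is the indicator of $\{A_l1_Q>1/2\}$, then $u_l\to T1_Q$ almost everywhere on $\Lambda$.

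\medskip\noindent{\it Step II. Few rough points.} Let $\Sigma_l$ be the set of $z\in Z$ such that $u_l$ and $u_{l+1}$ are not one and the same constant on $Z\cap B(z,2^{-l})$. On this set $o_l(1_Q)\gtrsim1$. We claim that for every $\alpha>0$ there is $C_\alpha$ such that
\begin{equation}\label{rough}
\#W\le C_\alpha(2^lr)^\alpha
\end{equation}
whenever $2^{-l}\le r\le2$ and $W$ is a $2^{-l}$-separated subset of $\Sigma_l\cap B(w,r)$.

It suffices to consider the $\alpha$ in our sequence, and $l\geq 2$. Multiplication by $1_Q$ is bounded on $\cB(\cP)$, because it preserves or annihilates all but finitely many atoms and sends the others to multiples of $a_Q$. Take a Lipschitz cutoff $\phi$ equal to $1$ on $B(w,3r)$, with $\|\phi\|^p\lesssim r^\alpha$. Then (\ref{rough}) follows from (\ref{count}) applied to $\phi1_Q$.

Call $x\in[0,1]$ {\it $(c,l)$-clean} if no point of $Z\cap S_c$ with abscissa $x$ lies in $\bigcup_{i\ge l}\Sigma_i$. At each point $z\in Z\cap S_c$ above such an $x$, the value $u_i(z)$ is independent of $i\ge l$; call it $u(z)$. Moreover $u_l$ is constant on $Z\cap B(z,2^{-l})$.

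Let $c$ have order $k$ and let $2^{-l}\le\ell_k$. By (\ref{rough}) with $\alpha=1/2$, the points of an interval of length at most $\ell_k$ that are not $(c,l)$-clean have outer measure
$$\lesssim\sum_{i\ge l}(2^i\ell_k)^{1/2}2^{-i}\lesssim(2^{-l}\ell_k)^{1/2}.$$
This has two consequences. First, almost every $x$ is clean for the empty word and some $l$. Second, there is an integer $a\geq 0$ such that, with $l_k$ defined by $2^{-l_k}=2^{-a}\ell_k$, every subinterval of $[0,1]$ of length $\ell_k/32$ contains a $(c,l_k)$-clean point.

\medskip\noindent{\it Step III. Crossings multiply.} A {\it crossing} of order $k$ consists of a word $c$ of order $k$ and an interval $[x_0,x_1]\subset[0,1]$ meeting no gap of $c$, such that $x_0,x_1$ are $(c,l_k)$-clean and $u(x_0,y_c)\ne u(x_1,y_c)$. By Steps I and II, the word $0\cdots0$ of order $k$ has a crossing for every large $k$.

Subdividing at clean points, we can shrink any crossing until $x_1-x_0\le\ell_k/16$. The same interval is then a crossing for $c0$. The new gaps of $c1$ and those of $c2$ are more than $\ell_k/8$ apart, so the interval meets no gap of $c'$ for some $c'\in\{c1,c2\}$. If $b_{k+1}>2^{a+2}$, then $|y_{c'}-y_c|\le4\ell_{k+1}<2^{-l_k}$. Cleanness gives $u(x_e,y_{c'})=u(x_e,y_c)$ for $e=0,1$. So the interval is also a crossing for $c'$.

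Fix a power of two $b>\max\{32,2^{a+2}\}$. Given $n$, choose a large $k$ with $b_{k+1}=\dots=b_{k+n}=b$. One crossing of order $k$ produces crossings for $2^n$ distinct words of order $k+n$, all within a ball of radius $2\ell_k$. Each of them gives a segment $[x_0,x_1]\times\{y_c\}\subset Z$ on which $u_{l_{k+n}}$ is not constant. By connectedness that segment meets $\Sigma_{l_{k+n}}$. The segments are at least $2\ell_{k+n}$ apart, so (\ref{rough}) gives
$$2^n\le C_\alpha(2^{a+1}b^n)^\alpha .$$
This is false when $b^\alpha<2$ and $n$ is large. \qed

\vspace{6mm}
\centerline{\bf II. EXOTIC IN EVERY METRIC.}

\section{Which grids induce classic spaces}

\begin{proof}[Proof of Theorem \ref{exotic}] The implication A $\Rightarrow$ B is trivial.

\medskip\noindent{\it C $\Rightarrow$ A.} We use the ultrametric of Gu and Taibleson \cite{gt}, as in \cite[Section 3]{classic}. Let $I'$ be the set of decreasing sequences $(Q_k)$ with $Q_k\in\cP^k$. The distance between two different sequences is the measure of their last common cube. Almost every point of $I$ determines a sequence, and we push $m$ forward to $I'$. This identifies the $L^p$ spaces, and $I'$ is compact and $1$-regular.

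In $I'$ a cube $Q$ has diameter at most $|Q|$, and its distance from its complement exceeds $|Q|$. So (\ref{thin}) holds for every $\eta$. By Lemma \ref{balanced} and Proposition \ref{compare}, $\cB(\cP)=\cR(\cP)=\Bs(I')$.

\medskip\noindent{\it B $\Rightarrow$ C.} Transferring the grid, we may assume that $I$ is $D$-regular and $\cB(\cP)\subset\Bs(I)$. There is an integer $c\geq 0$ such that, for $n\ge c$, every ball of radius $2^{c-n}$ has measure at least $2\cdot2^{-nD}$. If $Q$ has scale $n\ge c$ and $j=n-c$, then at least half of each ball of radius $2^{-j}$ lies outside $Q$. Hence
\begin{equation}\label{atom}
2^{j\sigma p}\,2^{jD}\int_Q|a_Q(x)|^p\,|B(x,2^{-j})\setminus Q|\,dm(x)\gtrsim2^{j\sigma p}|Q|^{sp}\gtrsim1 .
\end{equation}
Suppose that $p\ne q$ and that $\cP$ is not balanced. We test the inclusion on $f=\sum_{i=1}^N\epsilon_ia_{Q_i}$, where the $Q_i$ are disjoint cubes and the $\epsilon_i$ are independent uniform signs.

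\medskip\noindent{\it Case $q<p$.} Take the $Q_i$ in one level, with distinct scales $n_i\ge c$. Then $|f|_{\cB(\cP)}\le N^{1/p}$. Put $j_i=n_i-c$. Since $\omega_{j_i}$ is a seminorm, the expectation of $\omega_{j_i}(f)$ is at least $\omega_{j_i}(a_{Q_i})$, which is $\gtrsim2^{-j_i\sigma}$ by (\ref{atom}). By Minkowski's inequality the expectation of $|f|_{\Bs(I)}$ is $\gtrsim N^{1/q}$. This is impossible for large $N$.

\medskip\noindent{\it Case $q>p$.} By Lemma \ref{balanced} there are arbitrarily many cubes of one scale $n\ge c$ with distinct levels. By (\ref{nested}) each of them meets only boundedly many others, so we can select $N$ disjoint ones. Then $|f|_{\cB(\cP)}\le N^{1/q}$.

If $x\in Q_i$ and $y\notin Q_i$, then $f(y)$ is independent of $\epsilon_i$, so the expectation of $|f(x)-f(y)|^p$ is at least $|a_{Q_i}(x)|^p$. By (\ref{atom}) with $j=n-c$, the expectation of $2^{j\sigma p}\omega_j(f)^p$ is $\gtrsim N$. So $|f|_{\Bs(I)}\gtrsim N^{1/p}$ for some choice of signs, which is again impossible for large $N$.
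\end{proof}

\begin{corollary}\label{answer} Let $\cP$ be a good grid of intervals in $[0,1]$ with the Lebesgue measure, and let $s<1/p$ and $p\ne q$. If $\cP$ is balanced, then $\cB(\cP)$ is the usual space $\Bs([0,1])$. Otherwise it is contained in no classic space. The second alternative holds for the exotic grids of \cite[Proposition 7.2]{classic}.
\end{corollary}
\begin{proof}
Intervals satisfy (\ref{thin}) with $\eta=D=1$. So the dichotomy follows from Lemma \ref{balanced}, Proposition \ref{compare} and Theorem \ref{exotic}.

In the grids of \cite[Proposition 7.2]{classic} every interval has two children, and adjacent intervals of the same level have comparable lengths. If such a grid were balanced, all $2^k$ intervals of level $k$ would have comparable lengths, hence lengths $\sim2^{-k}$. The homeomorphism taking the grid to the dyadic grid would then be bi-Lipschitz, and those grids are chosen so that it is not.
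\end{proof}

\begin{thebibliography}{99}

\bibitem{abcrst} P.~Alonso-Ruiz, F.~Baudoin, L.~Chen, L.~Rogers, N.~Shanmugalingam and A.~Teplyaev. Besov class via heat semigroup on Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates. arXiv 1903.10078.

\bibitem{bk} M.~Bourdon and B.~Kleiner. Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups. {\em Groups Geom. Dyn.}, 7:39--107, 2013.

\bibitem{cp} M.~Carrasco Piaggio. On the conformal gauge of a compact metric space. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:495--548, 2013.

\bibitem{christ} M.~Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. {\em Colloq. Math.}, 60/61:601--628, 1990.

\bibitem{dp} R.~A. DeVore and V.~A. Popov. Interpolation of Besov spaces. {\em Trans. Amer. Math. Soc.}, 305:397--414, 1988.

\bibitem{gkz} A.~Gogatishvili, P.~Koskela and Y.~Zhou. Characterizations of Besov and Triebel--Lizorkin spaces on metric measure spaces. arXiv 1106.2561.

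\bibitem{gt} C.~Gu and M.~Taibleson. Besov spaces on nonhomogeneous martingales. In {\em Harmonic analysis and discrete potential theory}, pages 69--84. Plenum, New York, 1992.

\bibitem{hly} Y.~Han, S.~Lu and D.~Yang. Inhomogeneous Besov and Triebel--Lizorkin spaces on spaces of homogeneous type. {\em Approx. Theory Appl. (N.S.)}, 15(3):37--65, 1999.

\bibitem{ht} T.~Hyt\"onen and O.~Tapiola. Almost Lipschitz-continuous wavelets in metric spaces via a randomization of dyadic cubes. {\em J. Approx. Theory}, 185:12--30, 2014.

\bibitem{jonsson} A.~Jonsson. Wavelets on fractals and Besov spaces. {\em J. Fourier Anal. Appl.}, 4:329--340, 1998.

\bibitem{ms} R.~A. Mac\'ias and C.~Segovia. Lipschitz functions on spaces of homogeneous type. {\em Adv. in Math.}, 33:257--270, 1979.

\bibitem{my} D.~M\"uller and D.~Yang. A difference characterization of Besov and Triebel--Lizorkin spaces on RD-spaces. {\em Forum Math.}, 21:259--298, 2009.

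\bibitem{besovish} D.~Smania. Besov-ish spaces through atomic decomposition. arXiv 1903.06937.

\bibitem{classic} D.~Smania. Classic and exotic Besov spaces induced by good grids. arXiv 1903.06941.

\end{thebibliography}

\end{document}
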